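# Quantum corrections to the exact thermodynamic potential of interacting bosons in a trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the thermodynamic potential of a harmonically trapped Bose gas below its condensation temperature, starting from the many-body Hamiltonian. The interaction is a contact potential with a smooth cutoff above the thermal momentum. We prove upper and lower bounds that agree through third order in the interaction parameter $\eta$, including the quantum corrections to scaling. The bounds are uniform from the Gross–Pitaevskii limit to the limit of infinite particle number at fixed small $\eta$. They establish the Wigner–Kirkwood term for the interacting gas and show that Hartree–Fock theory fails at third order.

---

Since the observation of Bose–Einstein condensation in trapped gases [1], their thermodynamics has been studied mainly in mean-field theory with the local density approximation [2]. The results then depend only on $T/T_c$ and on $\eta\sim(N^{1/6}a/l)^{2/5}$, where $a$ is the scattering length and $l$ the oscillator length. Finite size corrections are well understood for the ideal gas [3]. For the interacting gas, Sinha [4] obtained the thermodynamic potential to orders $\eta^{5/2}$ and $\hbar^2$. He applied the Wigner–Kirkwood expansion to Hartree–Fock theory with a Thomas–Fermi condensate, without estimating the error of these approximations.

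Less is known about the exact potential $q$, the logarithm of the grand partition function. Deuchert, Seiringer and Yngvason [5] treated general repulsive interactions in the Gross–Pitaevskii (GP) limit, $\eta\sim N^{-1/3}$, with an accuracy corresponding to $o(N^{2/3})$ in $q$. This resolves neither the interactions of the thermal cloud nor the $\hbar^2$ term. Deuchert and Seiringer [6] treated interactions whose range is the size of the cloud. For the homogeneous gas, the first correction to Hartree–Fock theory is due to Lee and Yang [7]. At $T\sim T_c$ it has been proved in the mean-field limit [8] and, as an upper bound on the free energy, in the thermodynamic limit [9]. Matching bounds exist at much lower temperatures [10].

Here we determine $q$ for the trapped many-body system with an error $O(N\eta^{3+c})+O(N^{\kappa})$, where $\kappa>0$ is arbitrarily small and $c=c(\kappa)>0$. The result, Eq. (33), holds in the whole range $N^{-1/3}\lesssim\eta\ll1$. We bound $q$ from both sides by integrals over a classical Gaussian field, and then evaluate these integrals. The representation of the ideal gas by such a field is classical [11], and a related description of the mean-field gas on a torus is given in [12]. Standard Feynman–Kac formulas and trace inequalities are taken from [13].

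We use units $k_BT=\hbar^2/2m=1$, so the thermal wavelength is $\lambda_T=\sqrt{4\pi}$, and we put $\varepsilon=\hbar\omega/k_BT$. The model is

$$
H=\sum_i h_i+\sum_{i<j}w(x_i-x_j),\qquad h=-\Delta+V,\qquad V=\frac{\varepsilon^2x^2}{4},\qquad q=\ln{\rm Tr}\,e^{-(H-\mu\hat N)}. \tag{1}
$$

The interaction is $w=g\,u*u$, with $g=8\pi a$ and $\hat u(p)=\chi(rp)$. Here $\chi$ is any fixed smooth radial function of compact support, with $0\le\chi\le1$ and $\chi=1$ on the unit ball. We fix $c_0\ge1$ and $0<\kappa\le1/12$, take $\mu$ sufficiently small, and assume

$$
0<2\varepsilon\le\mu,\qquad c_0^{-1}\le g\mu^{-5/2}\le c_0,\qquad \mu^{1/6-\kappa}\le r\le\mu^{\kappa}. \tag{2}
$$

The second condition makes the GP particle number comparable to the thermal number $\zeta(3)\varepsilon^{-3}$. Thus $N\sim\varepsilon^{-3}$ and $\eta\sim\mu$. There is no lower bound on $\varepsilon$.

We use the abbreviations

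$$
s=\frac{\varepsilon}{\mu},\qquad \mathcal M=s^{-3},\qquad R=\frac{2\sqrt\mu}{\varepsilon},\qquad \theta=\mu^{\kappa/70},\qquad \delta=\theta^2\mu,\qquad \delta_0=\theta\mu^3. \tag{3}
$$

Here $R$ is the Thomas–Fermi radius, and $\mu^{3/2}R^3=8\mathcal M$. Constants $C$, and those implied by $\lesssim$, depend only on $c_0,\kappa,\chi$. We call a quantity *negligible* if it is $O(\theta\mathcal M+\mu^{-\kappa})$. We denote any such quantity by $\mathcal R$, and equality up to it by $\simeq$. We distinguish *case A*, $s\le\theta^{20}$, from *case B*, $s>\theta^{20}$. In case B even $\theta^{-10}\mathcal M$ is negligible.

The symbol $O(\mu^\infty)$ means smaller than every power of $\mu$. The functions $u$ and $u*u$ have unit integral, vanishing higher moments and fixed $L^1$ norms, and their tails outside the unit ball are $O(\mu^\infty)$. By Taylor's theorem, convolution with them changes a function by $O(\mu^\infty)$ if each of its derivatives is bounded uniformly in the parameters.

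We begin with two general inequalities. For a one-particle operator $k>0$ with $e^{-k}$ of trace class, let $q[k]=-{\rm Tr}\ln(1-e^{-k})$, and let $d\Gamma(k)$ be its second quantization. The Gibbs state of $d\Gamma(k)$ is a mixture of coherent states $|\Psi\rangle$. The law $\mathbb P$ of $\Psi$ is complex Gaussian with covariance $(e^k-1)^{-1}$. In the state $|\Psi\rangle$ the particle positions form a Poisson process of intensity $|\Psi|^2$. For a function $F$ of the positions, the Golden–Thompson inequality therefore gives

$$
\ln{\rm Tr}\,e^{-d\Gamma(k)-F}\le q[k]+\ln\mathbb E_{\mathbb P}\,\mathbb E_{{\rm Poi}(|\Psi|^2)}\,e^{-F}. \tag{4}
$$

If the coherent states are mixed with another law $\mathbb Q$, monotonicity of the relative entropy [14] bounds the entropy of the mixture:

$$
S\ge q[k]+\mathbb E_{\mathbb Q}\langle\Psi,k\Psi\rangle-\mathbb E_{\mathbb Q}\ln\frac{d\mathbb Q}{d\mathbb P}. \tag{5}
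$$

The appropriate operator $k$ comes from the condensate. Let $\phi>0$ be the minimizer [15] in

$$
E_{GP}=\min_\phi\int\Big(|\nabla\phi|^2+(V-\mu)\phi^2+\frac g2\phi^4\Big). \tag{6}
$$

Put $N_0=\int\phi^2$, $P=g\phi^2$, $U=V-\mu+P$, and from now on $k=-\Delta+U$. Then $k\phi=0$, $k\ge0$ and $E_{GP}=-\frac g2\int\phi^4$. The Thomas–Fermi counterparts of $P$ and $U$ are $P_0=(\mu-V)_+$ and $U_0=(V-\mu)_+$.

The maximum principle gives $P\le\mu$. Hence, for all $j>0$,

$$
e^{-jh}(x,y)\le e^{-jk}(x,y)\le e^{j\mu}e^{-jh}(x,y), \tag{7}
$$

where the oscillator kernel is

$$
e^{-jh}(x,y)=\Big(\frac{\varepsilon}{4\pi\sinh j\varepsilon}\Big)^{3/2}\exp\Big[-\frac\varepsilon8\Big(|x+y|^2\tanh\frac{j\varepsilon}2+|x-y|^2\coth\frac{j\varepsilon}2\Big)\Big]. \tag{8}
$$

We need the bounds

$$
P\lesssim\mu e^{-V/\mu},\qquad |P-P_0|\lesssim\mu\sqrt s,\qquad |P-P_0|\lesssim\mu s^{1/4}e^{-V/2\mu}. \tag{9}
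$$

The first follows from $\phi=e^{-k/\mu}\phi$ with (7) and (8), and it gives $N_0\lesssim\varepsilon^{-3}$. The third follows from the other two.

For the second, take a ball of radius $\ell=R\sqrt s$, and let $\varrho$ be the distance from its centre. Let $m_+^2$ and $m_-^2$ be the maximum and minimum of $P_0$ on the ball; they differ by $O(\mu\sqrt s)$. The function $y=\sqrt P$ solves $\Delta y=(V-\mu+y^2)y$. This equation has the supersolution $m_++3\ell/(\ell^2-\varrho^2)$. If $m_->\pi/\ell$, it has the subsolution $(m_-^2-\pi^2/\ell^2)^{1/2}\sin(\pi\varrho/\ell)/(\pi\varrho/\ell)$. The ratio of a subsolution to a positive supersolution cannot have an interior maximum greater than one. Comparing at the centre and using $\ell^{-2}=\mu s/4$ proves the bound.

The function $P_0$ has Lipschitz constant $2\mu/R$. So in case A, for any centred random vector $z$ with $\mathbb E|z|^2\lesssim1/\delta$,

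$$
|U-U_0|\lesssim\theta^{10}\mu,\qquad \mathbb E\,U(x+z)\le U_0(x)+C\theta^{10}\mu. \tag{10}
$$

Interior elliptic estimates for $\sqrt P$ on unit balls lose only powers of $1+V$. By (9), every derivative of $P$ is thus uniformly bounded, and $w*\phi^2=P+O(\mu^\infty)$. Completing the square as in Onsager's lemma [16], we obtain for every finite positive measure $\rho$

$$
\frac12\int(w*\rho)\,d\rho=E_{GP}+\int P\,d\rho+\frac g2\int[u*(\rho-\phi^2)]^2+O(\mu^\infty)\Big(N_0+\int d\rho\Big). \tag{11}
$$

Next we separate the lowest modes. Let $\Pi$ be the spectral projection of $k$ on $[0,\delta)$, and define

$$
\tilde k=\max(k+\delta_0,\delta),\qquad \gamma=(e^{\tilde k}-1)^{-1}.
$$

Throughout, $\xi$ denotes the complex Gaussian field with covariance $\gamma$. We have $\gamma\le1/\tilde k$, and $\tilde k$ dominates every convex combination of $k$ and $\delta$. With $k\ge0$, $k\ge h-\mu$ and (10), this gives

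$$
\gamma\le\delta^{-1},\qquad \gamma\le3\theta^{-2}(h+\mu)^{-1},\qquad\text{and in case A}\quad \gamma\le(1-\theta)^{-1}(-\Delta)^{-1}. \tag{12}
$$

By (7) and (8), $\|V^m\Pi\|\le e^2\|V^me^{-h/\mu}\|\le C_m\mu^m$ for every $m$. Hence each $\psi$ in the range of $\Pi$, including $\phi$, satisfies

$$
\|\nabla\psi\|^2\le2\mu\|\psi\|^2,\qquad \int_{|x|>R/2\theta}|\psi|^2=O(\mu^\infty)\|\psi\|^2. \tag{13}
$$

Let $n(x)=\sum_{j\ge1}(4\pi j)^{-3/2}e^{-jV(x)}$, $n_c=n(0)$ and $E_T=g\int n^2$. The kernel of $\gamma$ is real, and we claim that

$$
\gamma(x,x)\lesssim e^{-V(x)/4},\qquad |\gamma(x,y)|\lesssim1, \tag{14}
$$

$$
\frac12\iint w(x-y)\big[\gamma(x,x)\gamma(y,y)+\gamma(x,y)^2\big]\simeq g\int\gamma(x,x)^2\simeq E_T, \tag{15}
$$

$$
\iint\phi(x)^2w(x-y)\gamma(x,y)\simeq\int P(x)\gamma(x,x)\simeq n_c\int P. \tag{16}
$$

To prove this, put $\gamma_\lambda=\sum_{j\ge1}e^{-j(k+\lambda)}$. The derivative of $(e^y-1)^{-1}$ changes by a factor less than 16 on an interval of length $2\delta$ in $[\delta,\infty)$. Therefore

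$$
0\le\gamma-\gamma_\delta\le16(\gamma_\delta-\gamma_{2\delta}). \tag{17}
$$

We compare $\gamma_\delta$ and $\gamma_{2\delta}$ with $G=\sum_{j\le1/\mu}e^{-jh}$. By (7), their terms with $j\le1/\mu$ differ from those of $G$ by at most $Cj\mu\,e^{-jh}(x,y)$. Since $e^{-jk}(x,x)$ decreases with $j$, the remaining terms have total diagonal at most $C\delta^{-1}\mu^{3/2}e^{-V/2\mu}$. Using (8), (17) and the Schwarz inequality for kernels of positive operators, we find

$$
|\gamma(x,y)-G(x,y)|\lesssim d(x)+d(y),\qquad |G(x,x)-n(x)|\lesssim d(x),\qquad d=\frac{\mu\,e^{-V/4}}{\theta^2\sqrt{V+\mu}}.
$$

By (8), each derivative of $G(x,y)$ is bounded by a constant times $e^{-c(V(x)+V(y))}$. So $w$ may be replaced by $g$ times a delta function in integrals involving $G$. Since $g\int d$ is negligible, (14) and (15) follow. Since $|n-n_c|\lesssim\sqrt V$, we also get (16) with error $O(\theta^{-2}\mathcal M)$, which suffices in case B.

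In case A the same estimate suffices for the region $|x|>R$, by (9). For $|x|,|y|\le R+1$, the mean path of the Brownian bridge from $x$ to $y$ stays where $U_0\le\delta$. The Feynman–Kac formula, Jensen's inequality and (10) then give

$$
(1-Cj\delta)\,e^{j\Delta}(x,y)\le e^{-j(k+\lambda)}(x,y)\le e^{j\Delta}(x,y),\qquad \lambda=\delta,\,2\delta.
$$

Summing over $j$ and using (17) shows that $\gamma(x,y)=\sum_je^{j\Delta}(x,y)+O(\sqrt\delta)$. The last sum is smooth and equals $n_c$ on the diagonal. As $\sqrt\delta\int P\lesssim\theta\mathcal M$, this proves (16).

We now carry out the semiclassical expansion of

$$
q[k+\delta_0]=\sum_{j\ge1}j^{-1}e^{-j\delta_0}\,{\rm Tr}\,e^{-jk}.
$$

The classical value of the trace is

$$
z_j=(4\pi j)^{-3/2}\int e^{-jU_0}=\frac{Z(j\mu)}{(j\varepsilon)^3},\qquad Z(y)=e^y\,{\rm erfc}\sqrt y+\frac{2\sqrt y}{\sqrt\pi}+\frac{4y^{3/2}}{3\sqrt\pi}. \tag{18}
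$$

In both cases, (7) and monotonicity in $j$ give ${\rm Tr}\,e^{-jk}\lesssim\mathcal M[1+(j\mu)^{-3}]$. In case A we also have ${\rm Tr}\,e^{-jk}=z_j(1+O(\theta^8))$ for $j\le1/\delta$. This follows from (10), using Golden–Thompson for the upper bound and Jensen's inequality in the path integral for the lower bound.

In particular, $\ln(1/\mu)\,{\rm Tr}\,e^{-k/\delta}$ is negligible. Up to a constant, it bounds both the terms with $j>1/\delta$ and the difference $q[k+\delta_0]-q[\tilde k]$. The sum $\sum_{j>1/\delta}z_j/j$ is negligible too. For $j\le1/\delta$, dropping the factor $e^{-j\delta_0}$ costs $O(\delta_0\varepsilon^{-3}+\delta_0\mathcal M/\delta)$. With $J=\theta^2/\mu$, replacing the trace by $z_j$ for $J<j\le1/\delta$ costs $O(\theta^2\mathcal M)$ in case A and $O(\theta^{-6}\mathcal M)$ in case B. All these errors are negligible.

The quantum correction comes from $j\le J$. Let $X$ and $Y$ be the time integrals of $P$ and $V-\mu$ along a Brownian loop of duration $j$. Then $0\le X\le1$ and $Y\ge-1$, so

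$$
e^{-X-Y}=e^{-Y}-X+O\big(X(X+|Y|)\big).
$$

Integrating over loops and using (9), we obtain

$$
{\rm Tr}\,e^{-jk}=e^{j\mu}\,{\rm Tr}\,e^{-jh}-\frac{j}{(4\pi j)^{3/2}}\int P+O\big(\sqrt{j\mu}\,\mathcal M\big).
$$

The same formula holds for $z_j$, with $P_0$ in place of $P$ and $(j\varepsilon)^{-3}$ in place of

$$
{\rm Tr}\,e^{-jh}=(j\varepsilon)^{-3}-\frac1{8j\varepsilon}+O(j\varepsilon).
$$

We subtract the two formulas, divide by $j$ and sum over $j\le J$. The remainders add up to $O(\theta\mathcal M)$. Replacing $e^{j\mu}$ by one in the difference, and extending the explicit sums to infinity, costs $O(\theta^{-2}s^2\mathcal M+\theta^{-1}s^{1/4}\mathcal M)$. This is negligible, and hence

$$
q[\tilde k]\simeq q[k+\delta_0]\simeq\frac{\Sigma(\mu)}{\varepsilon^3}-n_c\int(P-P_0)-\frac{\zeta(2)}{8\varepsilon},\qquad \Sigma(\mu)=\sum_{j\ge1}\frac{Z(j\mu)}{j^4}. \tag{19}
$$

We have $\Sigma(0)=\zeta(4)$ and $\Sigma'(0)=\zeta(3)$. The Mellin transform of $Z''(y)=e^y\,{\rm erfc}\sqrt y$ is $\Gamma(z)/\cos\pi z$. Collecting the poles at $z=0,-\frac12,-1$ gives

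$$
\Sigma''(\mu)=\int_{{\rm Re}\,z=1/4}\frac{dz}{2\pi i}\,\frac{\Gamma(z)\zeta(2+z)}{\mu^z\cos\pi z}=\zeta(2)-\frac{2\zeta(3/2)}{\sqrt\pi}\sqrt\mu+\mu(1-\ln\mu)+O(\mu^{3/2}).
$$

After two integrations, the square root term cancels against $n_c\int P_0=8\zeta(3/2)\mu^{5/2}/(15\sqrt\pi\,\varepsilon^3)$ in (19). Thus

$$
q[\tilde k]\simeq\frac1{\varepsilon^3}\Big[\zeta(4)+\zeta(3)\mu+\frac{\zeta(2)}2\mu^2+\frac{\mu^3}6\Big(\ln\frac1\mu+\frac{11}6\Big)\Big]-n_c\int P-\frac{\zeta(2)}{8\varepsilon}. \tag{20}
$$

The correction to Hartree–Fock theory arises from the interference of $\xi$ with the lowest modes. For $\psi$ in the range of $\Pi$ and $1\le\nu\le1+3\theta$, define

$$
L_\psi=2u*{\rm Re}(\bar\psi\xi),\qquad D=\int\big||\psi|^2-\phi^2\big|,\qquad \Lambda_\nu(\psi)=-\frac1\nu\ln\mathbb E\exp\Big(-\frac{\nu g}2\int L_\psi^2\Big).
$$

We shall show that, uniformly in $\psi$,

$$
\Lambda_\nu(\psi)\ge E_B-CgD-\mathcal R,\qquad \Lambda_1(\phi)\le E_B+\mathcal R,\qquad E_B=n_c\int P-\frac{\sqrt2\pi}{6}\mathcal M. \tag{21}
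$$

The last term equals $\frac1{12\pi}\int(2P_0)^{3/2}$, because $\int P_0^{3/2}=\pi^2\mathcal M$.

The covariance of $\sqrt g\,L_\psi$ is $K=g\,u(\bar\psi\gamma\psi+\psi\gamma\bar\psi)u$, where $u$ acts by convolution and has norm one. With the increasing convex function $f(y)=y-\ln(1+y)$, the Gaussian integral is

$$
\Lambda_\nu(\psi)=\frac1{2\nu}{\rm Tr}\ln(1+\nu K)=\frac12{\rm Tr}\,K-\frac1{2\nu}{\rm Tr}\,f(\nu K). \tag{22}
$$

The first term is

$$
\frac12{\rm Tr}\,K=\iint w(x-y)\gamma(x,y)\Big[|\psi(x)|^2-\frac12|\psi(x)-\psi(y)|^2\Big]\ge n_c\int P-CgD-\mathcal R,
$$

by (13), (14), (16) and $\|\psi\|^2\le N_0+D$.

In the second term, removing the factors $u$ can only increase the trace. The operators $\bar\psi\gamma\psi$ and $\psi\gamma\bar\psi$ have the same nonzero spectrum as $\gamma^{1/2}|\psi|^2\gamma^{1/2}$. Convexity therefore eliminates the phase of $\psi$, and we need no information on phase coherence:

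$$
{\rm Tr}\,f(\nu K)\le{\rm Tr}\,f\big(2\nu g\,\gamma^{1/2}|\psi|^2\gamma^{1/2}\big)\le{\rm Tr}\,f(\nu K_0)+CgD,\qquad K_0=2\sqrt P\,\gamma\sqrt P. \tag{23}
$$

The last step uses $0\le f'\le1$ and (14).

For bounded, rapidly decaying $W\ge0$ we have

$$
\begin{aligned}
{\rm Tr}\,f\big(\sqrt W(-\Delta)^{-1}\sqrt W\big)&=\int_0^\infty\frac{dj}j\,{\rm Tr}\big[e^{j(\Delta-W)}-e^{j\Delta}+jWe^{j\Delta}\big]\\
&\le\int_0^\infty\frac{dj}{j(4\pi j)^{3/2}}\int\big(e^{-jW}-1+jW\big)=\frac1{6\pi}\int W^{3/2}.
\end{aligned}\tag{24}
$$

The first equality follows by differentiating in a coupling constant. The inequality is Jensen's, applied to the time average in the Feynman–Kac formula. In case A, (9), (12) and (24) give ${\rm Tr}\,f(\nu K_0)\le\frac1{6\pi}\int(2P_0)^{3/2}+\mathcal R$. In case B they give ${\rm Tr}\,f(\nu K_0)\lesssim\theta^{-3}\mathcal M$, which is negligible. This proves the first inequality in (21).

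For the second, $K=uK_0u$ when $\psi=\phi$, so $2\Lambda_1(\phi)\le{\rm Tr}\,K_0-{\rm Tr}\,f(K_0)$. In case B it suffices to use (16) and $f\ge0$.

In case A, take wave packets $\varphi_{x,p}(y)=e^{ip\cdot y}\varphi(y-x)$. Here $\varphi$ is real, normalized and supported in $|y|\le\delta^{-1/2}$, with $\|\nabla\varphi\|^2\lesssim\delta$. On the support of a packet, $|P-P_0(x)|\le\delta$. If $P_0(x)\ge4\delta$, the equation $k\sqrt P=0$ gives

$$
\big\langle\sqrt P\varphi_{x,p},k\sqrt P\varphi_{x,p}\big\rangle=\int P|\nabla\varphi_{x,p}|^2\le(p^2+C\delta)\,\|\sqrt P\varphi_{x,p}\|^2.
$$

By $\gamma\ge\gamma_\delta$ and the convexity of $(e^y-1)^{-1}$, it follows for $p^2\le\sqrt\mu$ that

$$
\langle\varphi_{x,p},K_0\varphi_{x,p}\rangle\ge\frac{2(P_0(x)-2\delta)}{p^2+C\delta}.
$$

We insert this in the Berezin–Lieb inequality ${\rm Tr}\,f(K_0)\ge(2\pi)^{-3}\iint f(\langle\varphi_{x,p},K_0\varphi_{x,p}\rangle)\,dx\,dp$, and use

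$$
\int\frac{d^3p}{(2\pi)^3}\,f\Big(\frac{W}{p^2+\lambda}\Big)=\frac{(W+\lambda)^{3/2}-\lambda^{3/2}}{6\pi}-\frac{W\sqrt\lambda}{4\pi}.
$$

The omitted momenta $p^2>\sqrt\mu$ contribute $O(\mu^{7/4})$ to this integral. Hence ${\rm Tr}\,f(K_0)\ge\frac1{6\pi}\int(2P_0)^{3/2}-C\theta\mathcal M$, and (21) is proved.

We can now bound $q$ from below. Let $\mathbb Q$ be the law of $\xi$ reweighted by $\exp(-\frac g2\int L_\phi^2)$, and take the trial state $\mathbb E_{\mathbb Q}|\phi+\xi\rangle\langle\phi+\xi|$. The shift by $\phi$ is unitary, so the entropy obeys (5) with the operator $\tilde k$.

We compute the energy from (11) with $\rho=|\phi+\xi|^2$, using $k\phi=0$ and $k\le\tilde k$. Terms odd in $\xi$ have zero mean. The Gibbs variational principle gives

$$
-q\le E_{GP}-q[\tilde k]+\Lambda_1(\phi)+\frac g2\,\mathbb E_{\mathbb Q}\int(u*|\xi|^2)^2+\mathcal R.
$$

Under $\mathbb Q$ the real and imaginary parts of $\xi$ remain independent and Gaussian, and their covariances do not increase. Since $|\hat u|\le1$, the quartic term is at most $g\int\gamma(x,x)^2$. By (15) and (21),

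$$
q\ge-E_{GP}+q[\tilde k]-E_B-E_T-\mathcal R. \tag{25}
$$

For the upper bound we weaken the square in (11), so that one particle has only a small effect on it. Put $A=\theta^4\mu^{3/2}$ and $\tau=A/g$, and define

$$
\Phi(t)=\sup_{|y|\le A}\Big(yt-\frac{y^2}{2g}\Big)=\frac g2\big[t^2-(|t|-\tau)_+^2\big].
$$

Let $\Phi_4$ be the same function with $4\tau$ in place of $\tau$. The difference $\Theta=\Phi_4-\Phi$ is nonnegative, and $\Theta(t)\ge A|t|/4$ for $|t|\ge2\tau$.

We apply (11) to $\hat\rho=\sum_i\delta_{x_i}$ and subtract the self-energy. This gives

$$
H-\mu\hat N\ge E_{GP}+d\Gamma(k+\delta_0)+F-\mathcal R,\qquad F=\int\Phi_4\big(u*(\hat\rho-\phi^2)\big)-\Big(\frac{w(0)}2+2\delta_0\Big)\hat N. \tag{26}
$$

We use (4) and first perform the Poisson average, at an arbitrary integrable intensity $\rho$. With $t=u*(\rho-\phi^2)$, we claim that

$$
\ln\mathbb E_{{\rm Poi}(\rho)}e^{-F}\le-\int\Phi(t)+4\delta_0\int\rho. \tag{27}
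$$

If adding a point changes a Poisson functional $F$ by at most $c\le1$, then $\ln\mathbb Ee^{-F}\le-\mathbb EF+c^2\int\rho$ [17]. Here $c\lesssim A$, since $w(0)\lesssim gr^{-3}\lesssim\mu^2$, and so $c^2\le\delta_0$. It remains to estimate $\mathbb EF$.

The noise $Y=u*(\hat\rho-\rho)$ has mean zero and variance $v=u^2*\rho$, and $g\int v=w(0)\int\rho$. Call a point $x$ regular if $|t|\le2\tau$ and $v\le\theta\tau^2$ there. The $m$th cumulant of $Y$ is bounded by $\|u\|_\infty^{m-2}v$, and $\|u\|_\infty^2\le\theta\tau^2$. At a regular point, therefore,

$$
\mathbb E(|Y|-2\tau)_+^2\le\tau^{-2m}\,\mathbb EY^{2m+2}\le C_m\theta^mv\le\mu^2v
$$

for a large fixed $m$. This gives $\mathbb E\Phi_4(t+Y)\ge\Phi_4(t)+\frac g2(1-\mu^2)v$. At all other points, Jensen's inequality gives $\mathbb E\Phi_4(t+Y)\ge\Phi_4(t)$.

To control the irregular points we need a probability density $\omega_r$ with $\omega_r*u=\omega_r$ and $u^2\lesssim r^{-3}\omega_r$. It is obtained by convolving $(1+|x|)^{-4}$ with a nonnegative Schwartz function whose Fourier transform is supported in the unit ball, then rescaling by $r$ and normalizing. Since $\omega_r*\rho=\omega_r*(\phi^2+t)$ and $|t|\le2\tau+4\Theta(t)/A$,

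$$
v\le Cr^{-3}\mu/g+v_1,\qquad v_1=Cr^{-3}A^{-1}\,\omega_r*\Theta(t).
$$

By the lower bound on $r$ in (2), the first term is at most $\theta\tau^2/2$. At an irregular point there are two possibilities. If $v>\theta\tau^2$, then $v\le2v_1$. Otherwise $|t|>2\tau$, and $gv\le2\theta\,\Theta(t)$. Since $gr^{-3}\ll A$, the integral of $gv$ over the irregular points is at most $\int\Theta(t)$.

The noise therefore cancels the self-energy in (26), leaving $\mathbb EF\ge\int\Phi(t)-3\delta_0\int\rho$. This proves (27).

It remains to average over $\Psi$, with $\rho=|\Psi|^2$. The operators $k+\delta_0$ and $\tilde k$ differ only on the range of $\Pi$. So $\Psi=\psi+\xi$, where $\psi$ lies in that range and is independent of $\xi$. We bound the average over $\xi$ uniformly in $\psi$. Write

$$
t=b+L+X,\qquad b=u*(|\psi|^2-\phi^2),\qquad L=L_\psi,\qquad X=u*|\xi|^2.
$$

Let $I$ be the ball $|x|\le R/\theta$, let $\sigma=\mu^{3/4}$, and let $C_1$ be a constant to be chosen below. We have $|\Phi'|\le A$ and $\Phi(X)\le A|X|$. For small $\mu$ we may take $|y|=C_1g/\sigma$ in the definition of $\Phi$. In $I$ this gives

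$$
\Phi(t)\ge(1-\sigma)\Phi(b+L)+\Phi(X)-2A|X|+C_1g(|b|-|L|)-\frac{C_1^2g}{2\sigma}.
$$

Outside $I$ we use $\Phi(t)\ge\Phi(X)-A(|b|+|L|)$. By (13), the integral of $|b|+|L|$ outside $I$ is $O(\mu^\infty)(\|\psi\|^2+\|\xi\|^2+N_0)$. Also,

$$
|L|\le|u|*\big(\sigma|\psi|^2+\sigma^{-1}|\xi|^2\big),\qquad \int|b|\ge D-Cr\sqrt\mu\,(\|\psi\|^2+N_0).
$$

The second bound follows from (13) and $\|u*y-y\|_1\lesssim r\|\nabla y\|_1$.

The coefficients satisfy $g\sigma+gr\sqrt\mu\ll\delta_0\ll g$ and $g/\sigma\ll A$. Both $A|I|$ and $\delta_0\varepsilon^{-3}$ are negligible. Using $\|\psi\|^2\le N_0+D$, we obtain

$$
\int\Phi(t)-4\delta_0\|\Psi\|^2\ge F_1+F_2-F_3+(C_1-1)gD-\mathcal R, \tag{28}
$$

where

$$
F_1=(1-\sigma)\int_I\Phi(b+L),\qquad F_2=\int\Phi(X),\qquad F_3=\int\big(3A\,|u|*1_I+9\delta_0\big)|\xi|^2.
$$

We separate these three terms by Hölder's inequality, with exponents $1/(1-2\theta)$, $1/\theta$ and $1/\theta$.

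For $0\le W\le\delta/2$, Gaussian integration and (12) give $\ln\mathbb Ee^{\langle\xi,W\xi\rangle}\le2\int W(x)\gamma(x,x)$. Since $A/\theta\ll\delta$, it follows from (14) that

$$
\theta\ln\mathbb Ee^{F_3/\theta}\lesssim A|I|+\delta_0\varepsilon^{-3}\lesssim\theta\mathcal M. \tag{29}
$$

For $F_2$ we use the Maurey–Pisier inequality, $\mathbb Ee^{F-\mathbb EF}\le\mathbb E\exp(\pi^2|\nabla F|^2/8)$, for a function of independent standard Gaussian variables [18]. With $y=u*\Phi'(X)$, Eq. (12) gives

$$
|\nabla F_2|^2=2\langle y\xi,\gamma\,y\xi\rangle\lesssim\theta^{-2}A^2\int\frac{|\xi|^2}{V+\mu}.
$$

The preceding Gaussian bound applies with $W=C\theta^{-4}A^2/(V+\mu)$, and its right side is $O(\theta^4\mathcal M)$. For the mean, $\Phi(X)\ge\frac g2(X^2-\tau^{-2}X^4)$. The quadratic term is evaluated by (15). The quartic term is $O(g\tau^{-2}\varepsilon^{-3})$ by (14), which is negligible. Hence

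$$
\theta\ln\mathbb Ee^{-F_2/\theta}\le-E_T+\mathcal R. \tag{30}
$$

For $F_1$ put $\nu=(1-\sigma)/(1-2\theta)$. By Anderson's inequality [19], a shift cannot increase the centred Gaussian mean of an even log-concave function. We may therefore set $b=0$. By the Gaussian correlation inequality [20], two even log-concave functions are nonnegatively correlated. We apply this to $\exp(-\nu\int_I\Phi(L))$ and $e^{-\nu F_4}$, where

$$
F_4=\frac g2\int L^2-\int_I\Phi(L)=\frac g2\int_I(|L|-\tau)_+^2+\frac g2\int_{I^c}L^2
$$

is even and convex. With Jensen's inequality we get

$$
\ln\mathbb E\exp\Big(-\nu\int_I\Phi(b+L)\Big)\le-\nu\Lambda_\nu(\psi)+\nu\,\mathbb EF_4.
$$

By (14), $\mathbb EL^2\lesssim|u|*|\psi|^2\lesssim\mu/g+v_2$, where $v_2=|u|*\big||\psi|^2-\phi^2\big|$. Where $v_2\le\mu/g$, the Gaussian tail $\mathbb E(|L|-\tau)_+^2$ is $O(\mu^\infty)$, because $\mu/g\le\theta\tau^2$. Elsewhere it is at most $Cv_2$. The integral over $I^c$ is $O(\mu^\infty)\|\psi\|^2$ by (13). Thus $\mathbb EF_4\le CgD+\mathcal R$. Since $\sigma E_B$ is negligible, (21) gives

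$$
(1-2\theta)\ln\mathbb Ee^{-F_1/(1-2\theta)}\le-E_B+C_2gD+\mathcal R, \tag{31}
$$

with $C_2$ independent of $C_1$.

The choice $C_1=C_2+1$ removes all dependence on $\psi$. Combining (4), (19) and (26)–(31), we obtain the converse of (25):

$$
q\le-E_{GP}+q[\tilde k]-E_B-E_T+\mathcal R. \tag{32}
$$

We insert (20) and (21), and evaluate $E_T$ using $g(4\pi)^{-3/2}=2a/\lambda_T$. This gives the main result. *Under the conditions (2), for sufficiently small $\mu$, the exact thermodynamic potential of the Hamiltonian (1) is*

$$
\boxed{\begin{aligned}
q={}&-E_{GP}+\frac1{\varepsilon^3}\Big[\zeta(4)+\zeta(3)\mu+\frac{\zeta(2)}2\mu^2+\frac{\mu^3}6\Big(\ln\frac1\mu+\frac{11}6+\sqrt2\,\pi\Big)\Big]\\
&-\frac{2a}{\lambda_T}\Big[2\zeta(3/2)N_0+\frac1{\varepsilon^3}\sum_{i,j\ge1}\frac1{[ij(i+j)]^{3/2}}\Big]-\frac{\zeta(2)}{8\varepsilon}+\mathcal R,\\[4pt]
&|\mathcal R|\le C\big(\mu^{3+\kappa/70}\varepsilon^{-3}+\mu^{-\kappa}\big).
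\end{aligned}}\tag{33}
$$

*Here $E_{GP}$ and $N_0$ are defined by (6), and $C$ depends only on $c_0$, $\kappa$ and $\chi$.*

The explicit terms do not depend on the cutoff. The exact scattering length of $w$ differs from $a$ by a relative amount $O(g/r)$, which changes (33) negligibly. In the GP limit the error is $O(N^{\kappa/3})$, compared with $o(N^{2/3})$ in [5]. Thus the interaction terms of order $N^{1/6}$ are resolved there. At the other end of the range, one may let $N\to\infty$ at fixed small $\eta$.

To compare with [4], we set the reduced fugacity there equal to one and shift the chemical potential by $2gn_c$. The classical thermal terms then agree with (33) through order $\eta^{5/2}$, and so does the leading Wigner–Kirkwood term $-\zeta(2)/8\varepsilon$. Apart from the thermal mean field, the classical part of that formula reads

$$
\varepsilon^{-3}\Big\{\Sigma(\mu)+\frac{4\mu^{3/2}}{3\sqrt\pi}\big[{\rm Li}_{5/2}(e^{-2\mu/5})-\zeta(5/2)\big]\Big\}.
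$$

At third order it has $\frac{32}3(2/5)^{3/2}\approx2.70$ in place of the exact constant $\sqrt2\pi\approx4.44$. Hartree–Fock theory without averaging the local chemical potential gives $\pi$. The exact constant is the one suggested by integrating the Lee–Yang term [7] over the condensate, so (33) justifies that use of the local density approximation.

Equation (33) also identifies the largest correction to scaling. The Wigner–Kirkwood term has relative size $N^{-2/3}$, and it exceeds the error bound whenever $\eta\lesssim N^{-2/9}$. For $\varepsilon\ll\mu$, the known expansion of the GP energy [21] reads

$$
-E_{GP}=\frac{8\pi\mu R^3}{15g}\Big[\frac{2\mu}7-\frac{5\varepsilon^2}{8\mu}\Big(\ln\frac\mu\varepsilon+O(1)\Big)\Big].
$$

The second term, due to the edge of the condensate, is absent from [4]. It is larger than the Wigner–Kirkwood term by a factor of order $\eta^{-1}\ln(\eta N^{1/3})$. By (33), it is the leading finite size correction to the exact potential for $N^{-1/3}\ll\eta\lesssim N^{-1/6}$, up to the change in the term $gN_0$. That change is of relative size $O(s)$ by the same energy expansion, apart from a logarithm, and is smaller in this range.

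To summarize, we have derived the thermodynamic potential of the trapped interacting gas through third order, with its leading quantum corrections and a uniform error bound. The proof requires the cutoff to lie in the window (2). It does not cover hard cores or the general repulsive potentials of [5, 9], nor the neighbourhood of the critical temperature. The remainder in (33) cannot simply be differentiated, so we make no claim about corrections of the same order to the condensate fraction.

---

[1] M. H. Anderson *et al.*, Science **269**, 198 (1995); J. R. Ensher *et al.*, Phys. Rev. Lett. **77**, 4984 (1996).

[2] S. Giorgini, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **78**, 3987 (1997), and arXiv:cond-mat/9704014; M. Naraschewski and D. M. Stamper-Kurn, Phys. Rev. A **58**, 2423 (1998).

[3] H. Haugerud, T. Haugset and F. Ravndal, Phys. Lett. A **225**, 18 (1997); B. Klünder and A. Pelster, arXiv:0806.2960; J. M. B. Noronha, arXiv:1603.07975.

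[4] S. Sinha, arXiv:cond-mat/9801162.

[5] A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019).

[6] A. Deuchert and R. Seiringer, arXiv:2009.00992.

[7] T. D. Lee and C. N. Yang, Phys. Rev. **112**, 1419 (1958).

[8] A. Deuchert, P. T. Nam and M. Napiórkowski, arXiv:2501.19396.

[9] M. Brooks, J. Oldenburg and D. Saint Aubin, arXiv:2612.40757.

[10] F. Haberberger, C. Hainzl, P. T. Nam, R. Seiringer and A. Triay, arXiv:2304.02405.

[11] R. J. Glauber, Phys. Rev. **131**, 2766 (1963); O. Macchi, Adv. Appl. Probab. **7**, 83 (1975).

[12] A. Deuchert, M. Napiórkowski and B. Ruba, arXiv:2609.12804.

[13] B. Simon, *Functional Integration and Quantum Physics* and *Trace Ideals and Their Applications*, 2nd eds. (AMS, 2005); Commun. Math. Phys. **71**, 247 (1980).

[14] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[15] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

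[16] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[17] L. Wu, Probab. Theory Relat. Fields **118**, 427 (2000).

[18] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics **1206** (Springer, 1986), p. 167.

[19] T. W. Anderson, Proc. Am. Math. Soc. **6**, 170 (1955).

[20] T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).

[21] F. Dalfovo, L. P. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996); A. L. Fetter and D. L. Feder, Phys. Rev. A **58**, 3185 (1998); C. Gallo, arXiv:1205.2975.
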